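\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bfS}{\mathbb{S}}
\newcommand{\bfC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dsk}{d_{\text{sk}}}
\newcommand{\nub}{\bar\nu}

\title[Hidden jumps: a short proof]{Hidden Jumps of a L\'evy Process:
A Short Proof by Counting Big Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{28A33, 60G17, 60G51, 60G70}
\keywords{regular variation, hidden regular variation, heavy tails,
L\'evy process}

\begin{document}

\begin{abstract}
We give a short proof of the hidden jumps theorem of Lindskog, Resnick and
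Roy: for every $j\geq 1$, a L\'evy process with regularly varying L\'evy
measure has a regularly varying distribution on the Skorohod space with the
non-decreasing step functions having fewer than $j$ jumps removed. One moment
bound shows that only paths with exactly $j$ big jumps matter, and for these
the limit follows from bounded convergence. The argument needs no Portmanteau
theorem, no mapping theorem and no limit theorem for point processes or
sequences of jumps.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the hidden regular variation of a
heavy tailed L\'evy process in $\D=\D([0,1],\R)$.

When a L\'evy process with regularly varying L\'evy measure is large, the
usual cause is a single jump \cite{HL05,HL07}. This says little about risk
regions that one jump cannot reach. Hidden regular variation treats such
regions by deleting the support of the first limit measure and rescaling; see
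\cite{Res24} for an account of the subject. Building on \cite{HL06}, Lindskog,
Resnick and Roy \cite{LRR} set up this procedure on metric spaces. Their main
result, \cite[Theorem 5.1]{LRR}, is that for a L\'evy process it can be
repeated indefinitely, and that the $j$th limit measure lives on step functions
with $j$ jumps.

The known routes to results of this kind first prove a limit theorem in an
auxiliary space and then transfer it to $\D$. In \cite{LRR} the auxiliary
object is the sequence of ordered jump sizes together with the jump times.
Rhee, Blanchet and Zwart \cite{RBZ} study the harder regime in which time is
scaled as well, and compare the process with the sum of its $j$ largest jumps.
Dombry, Tillier and Wintenberger \cite{DTW} establish hidden regular variation
in a space of point measures, using a Laplace functional criterion, and reach
$\D$ by continuous mapping. Splitting off the jumps that exceed a small multiple
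of the scale and counting them is also a familiar device; see, for instance,
Wang and Rhee \cite{WR} for dynamical systems.

We work in $\D$ throughout, with one test function at a time. The paper has two
goals:
\begin{enumerate}
\item In Section \ref{sec:levy} we prove \cite[Theorem 5.1]{LRR} in full, from
textbook facts and one lemma. Section \ref{subsec:compare} explains which ideas
are borrowed and which steps have disappeared.
\item In Section \ref{sec:iid} we note that the same count gives, in a
paragraph, the other application in \cite{LRR}, to iid sequences.
\end{enumerate}
Section \ref{sec:conv} recalls the mode of convergence.

\section{Convergence of measures in $\M(\bfS\setminus\bfC)$}\label{sec:conv}

Let $\bfC$ be a closed subset of a metric space $\bfS$. Following \cite{LRR},
$\M(\bfS\setminus\bfC)$ consists of the Borel measures on $\bfS\setminus\bfC$
that are finite on sets at positive distance from $\bfC$. The test class
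$\C(\bfS\setminus\bfC)$ consists of the bounded, continuous, non-negative
functions on $\bfS$ that vanish within some positive distance of $\bfC$. By
definition of the topology, $\mu_u\to\mu$ in $\M(\bfS\setminus\bfC)$ means that
$\mu_u(f):=\int f\,d\mu_u\to\mu(f)$ for every $f\in\C(\bfS\setminus\bfC)$. We
need nothing beyond this definition.

For $\alpha>0$, $\nu_\alpha$ is the measure on $(0,\infty)$ with
$\nu_\alpha(y,\infty)=y^{-\alpha}$, and $\nu_\alpha^j$ is its $j$-fold product.

\section{The hidden jumps of a L\'evy process}\label{sec:levy}

Equip $\D$ with the Skorohod metric $\dsk$. Writing $\|\cdot\|$ for the
sup-norm, we have
\begin{equation}\label{eq:dsk}
\dsk(x,z)\leq\|x-z\|.
\end{equation}
The Borel $\sigma$-algebra of $\D$ is generated by the coordinate maps
\cite[Section 12]{Bil}, so the sums formed below are measurable. For
$y\in[0,\infty)^k$ and $s\in(0,1]^k$ put
$$T(y,s)=\sum_{i=1}^k y_i1_{[s_i,1]},$$
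and let $\D_{\leq k}$ be the closed cone of all such functions, with
$\D_{\leq0}=\{0\}$. For $j\geq1$ define a measure on $\D$ by
\begin{equation}\label{eq:mj}
m_j(A)=\frac1{j!}\int_{(0,\infty)^j}\int_{(0,1)^j}1_A\bigl(T(y,s)\bigr)\,ds\,
\nu_\alpha^j(dy).
\end{equation}
It is nonzero and concentrates on step functions with exactly $j$ jumps.

Let $X=\{X_s,\,0\leq s\leq1\}$ be a real valued L\'evy process, with arbitrary
drift and Gaussian part, whose L\'evy measure $\nu$ concentrates on
$(0,\infty)$. Assume that $\nub(x):=\nu(x,\infty)$ is regularly varying at
infinity with index $-\alpha<0$.

\begin{thm}[Lindskog, Resnick and Roy]\label{thm:main}
For every $j\geq1$, $m_j\in\M(\D\setminus\D_{\leq j-1})$ and, as $u\to\infty$,
\begin{equation}\label{eq:main}
\nub(u)^{-j}P[X/u\in\cdot\,]\to m_j\quad\text{in }\M(\D\setminus\D_{\leq j-1}).
\end{equation}
In particular, if $b$ satisfies $t\nub(b(t))\to1$, then as $t\to\infty$,
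\begin{equation}\label{eq:mainb}
tP[X/b(t^{1/j})\in\cdot\,]\to m_j\quad\text{in }\M(\D\setminus\D_{\leq j-1}).
\end{equation}
\end{thm}

{\bf Remark} on the statement: The scaling function of \cite{LRR} satisfies
$t\nub(b(t))\to1$. The limit is written there as
$(\mu^{(j)}\times L)\circ T_j^{-1}$, which is \eqref{eq:mj} with the factor
$1/j!$ replaced by the restriction $y_1\geq\dots\geq y_j$. The two measures are
equal, because ties are $\nu_\alpha^j$-null and $T$ is unchanged by permuting
the pairs $(y_i,s_i)$. (The second expression for the limit in
\cite[Theorem 5.1]{LRR} must also be read with this restriction, as it is in
\cite{RBZ}.) Thus \eqref{eq:mainb} is exactly their theorem. Allowing the
removed step functions to start away from $0$ would enlarge the cone and only
weaken the assertion.

\subsection{Proofs}

\subsubsection{Preliminaries.}
For $a>0$, let $N_a$ be the number of jumps of $X$ that exceed $a$, and let
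$X^{(a)}$ be $X$ with these jumps subtracted. We use four standard facts.
\begin{itemize}
\item[(F1)] By the L\'evy--It\^o decomposition \cite[Theorem 19.2]{Sato},
$X^{(a)}$ is a L\'evy process and $X-X^{(a)}$ is an independent compound Poisson
process. So $N_a$ is Poisson with mean $\nub(a)$, and given $N_a=k$, the process
$X-X^{(a)}$ is distributed as $T(\xi,U)$. Here $\xi_1,\dots,\xi_k$,
$U_1,\dots,U_k$ are independent, $U_i$ is uniform on $(0,1)$, and
$P[\xi_i>x]=\nub(x)/\nub(a)$ for $x\geq a$.
\item[(F2)] A L\'evy process with bounded jumps has moments of all orders
\cite[Theorem 25.3]{Sato}. By Doob's inequality for the martingale
$X^{(1)}_s-sEX^{(1)}_1$, so does $\|X^{(1)}\|$.
\item[(F3)] As $x\to\infty$, $x^\beta\nub(x)$ tends to $0$ if $\beta<\alpha$ and
to $\infty$ if $\beta>\alpha$ \cite[Proposition 1.5.1]{BGT}.
\item[(F4)] If distribution functions on $\R$ converge weakly, their quantile
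functions converge at every continuity point of the limiting quantile function
\cite[Proposition 0.1]{Res87}.
\end{itemize}

Fix $j\geq1$ and set
$$\rho(x)=\inf\{\|x-z\|:z\in\D_{\leq j-1}\}.$$
Since $\D_{\leq j-1}$ is a cone, $\rho(x/u)=\rho(x)/u$ for $u>0$. Let
$Z_1\geq Z_2\geq\cdots$ list the sizes of the $N_1$ jumps of $X$ that exceed
$1$, followed by zeros. For $a\geq1$ we have $Z_k>a$ if and only if $N_a\geq k$.
All errors will be controlled by the one random variable
$$V=\|X^{(1)}\|+N_1Z_{j+1}.$$

\begin{lem}\label{lem:V}
{\rm(i)} If $a\geq1$, $\rho(X)>2a$ and $V\leq a$, then $N_a=j$.\\
{\rm(ii)} $P[V>a]=o(\nub(a)^j)$ as $a\to\infty$.
\end{lem}

\begin{proof}
(i) The jumps of sizes $Z_1,\dots,Z_{j-1}$ form an element of $\D_{\leq j-1}$.
Subtracting it from $X$ gives
$$\rho(X)\leq\|X^{(1)}\|+\sum_{i\geq j}Z_i\leq Z_j+V.$$
Hence $Z_j>a$. On the other hand $Z_{j+1}\leq N_1Z_{j+1}\leq V\leq a$. So
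$N_a=j$.

(ii) For $a\geq1$,
$$P[Z_{j+1}>a]=P[N_a\geq j+1]\leq E\binom{N_a}{j+1}
=\frac{\nub(a)^{j+1}}{(j+1)!}.$$
By (F3), $Z_{j+1}$ has finite moments of every positive order less than
$(j+1)\alpha$. Since $N_1$ and $\|X^{(1)}\|$ have all moments, H\"older's
inequality shows that the same is true of $V$. Take
$p\in(j\alpha,(j+1)\alpha)$. Then $P[V>a]\leq a^{-p}EV^p$, which is
$o(\nub(a)^j)$ by (F3).
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}.}
Dropping the smallest jump shows that
\begin{equation}\label{eq:min}
\rho\bigl(T(y,s)\bigr)\leq\min_{i\leq j}y_i,\qquad y\in(0,\infty)^j,\
s\in(0,1)^j.
\end{equation}
By \eqref{eq:dsk} and \eqref{eq:min}, a Borel set at distance more than
$\delta>0$ from $\D_{\leq j-1}$ has $m_j$-measure at most
$\delta^{-j\alpha}/j!$. Thus $m_j\in\M(\D\setminus\D_{\leq j-1})$.

Let $f\in\C(\D\setminus\D_{\leq j-1})$, and assume without loss of generality
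that $f\leq1$. By \eqref{eq:dsk}, $f$ is continuous in the sup-norm, and there
is $r>0$ such that $f(x)=0$ whenever $\rho(x)\leq2r$. Take $u\geq1/r$, and
recall that $\nub(ru)\sim r^{-\alpha}\nub(u)$.

\smallskip
{\sc Only paths with exactly $j$ big jumps matter:}
If $f(X/u)\neq0$, then $\rho(X)>2ru$. So Lemma \ref{lem:V} with $a=ru$ gives
\begin{equation}\label{eq:error}
0\leq Ef(X/u)-E\bigl[f(X/u);\,N_{ru}=j\bigr]\leq P[V>ru]=o(\nub(u)^j).
\end{equation}

{\sc The contribution of these paths:}
By (F1),
\begin{equation}\label{eq:exact}
E\bigl[f(X/u);\,N_{ru}=j\bigr]=e^{-\nub(ru)}\,\frac{\nub(ru)^j}{j!}\,
Ef\Bigl(\frac{X^{(ru)}}{u}+T\bigl(Y(u),U\bigr)\Bigr),
\end{equation}
where $X$, $Y_1(u),\dots,Y_j(u)$, $U_1,\dots,U_j$ are independent, the $U_i$ are
uniform on $(0,1)$, and
$$P[Y_i(u)>y]=\frac{\nub(uy)}{\nub(ur)}\to(y/r)^{-\alpha},\qquad y\geq r.$$
Construct $Y_i(u)$ as the quantile transform of a uniform variable that does
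not depend on $u$. By (F4), $Y_i(u)\to Y_i$ almost surely, where the $Y_i$ are
iid, independent of $U$, with law $r^\alpha\nu_\alpha$ on $(r,\infty)$. Also
$X^{(ru)}=X$ as soon as $ru$ exceeds the largest jump of $X$. Therefore, almost
surely,
$$\Bigl\|\frac{X^{(ru)}}{u}+T\bigl(Y(u),U\bigr)-T(Y,U)\Bigr\|
\leq\frac{\|X^{(ru)}\|}{u}+\sum_{i=1}^j|Y_i(u)-Y_i|\to0.$$
Bounded convergence in \eqref{eq:exact}, together with \eqref{eq:error}, yields
$$\frac{Ef(X/u)}{\nub(u)^j}\to\frac{r^{-j\alpha}}{j!}Ef\bigl(T(Y,U)\bigr)
=\frac1{j!}\int_{(r,\infty)^j}\int_{(0,1)^j}f\bigl(T(y,s)\bigr)\,ds\,
\nu_\alpha^j(dy).$$
The right side is $m_j(f)$, since by \eqref{eq:min} the integrand vanishes when
some $y_i\leq r$. This proves \eqref{eq:main}. For \eqref{eq:mainb}, take
$u=b(t^{1/j})$, so that $t\nub(u)^j\to1$ and $u\to\infty$.
\qed

\subsection{Comparison with earlier proofs}\label{subsec:compare}
The ingredients of Lemma \ref{lem:V} have precedents. The proofs of
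\cite[Lemmas 5.1 and 5.2]{LRR} use the moments of the small jump part, bound the
sum of the remaining jumps by their number times a bound on their size, and
estimate the probability of $j+1$ big jumps. That the process without its $j$
largest jumps is negligible is central in \cite{RBZ}. Forsstr\"om and Steif
\cite[Lemma 3.4]{FS} use a moment bound for a series with its leading terms
removed to study hidden regular variation of stable vectors.

The saving comes from reading the level $r$ off the test function and using the
error bound only to discard the event $[N_{ru}\neq j]$. This has three effects.
\begin{enumerate}
\item The variable $V$ does not depend on $u$, and it accounts at once for too
few big jumps, too many big jumps and a large remainder. No intermediate level
such as $b(t^{1/j})^\beta$ is needed, and no parameter other than $u$ is sent to
a limit.
\item On $[N_{ru}=j]$ the small factor $\nub(ru)^j$ comes out exactly, and what
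remains in \eqref{eq:exact} is an ordinary expectation. This replaces the limit
theorem for ordered Poisson points and its convergence determining class
\cite[Theorem 4.3, Lemma 4.1, Proposition 5.1]{LRR}, as well as the separate
bounds for open and closed sets.
\item The jump times in \eqref{eq:exact} do not move with $u$, so the paths
converge uniformly. The continuity and separation properties of the map from
jumps to paths \cite[Lemmas 5.3 and 5.4]{LRR} are not needed.
\end{enumerate}

{\bf Remark} on the metric: The limit computation uses $\dsk$ only through
\eqref{eq:dsk}. It therefore applies equally to the complete metric of
\cite[Section 12]{Bil}, and it proves $\nub(u)^{-j}Ef(X/u)\to m_j(f)$ for every
bounded non-negative Borel $f$ that is continuous in the sup-norm and vanishes
where $\rho$ is small.

\section{The iid case in $\R_+^\infty$}\label{sec:iid}

Give $\R_+^\infty$ the metric $\sum_{i\geq1}2^{-i}(|x_i-z_i|\wedge1)$. Let $e_i$
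be the $i$th unit vector and $\bfC_{\leq k}$ the set of sequences with at most
$k$ positive components. The following is \cite[Theorem 4.2]{LRR}, with the index
shifted by one and the normalization of \eqref{eq:main}.

\begin{thm}
Let $\xi=(\xi_1,\xi_2,\dots)$ be iid and non-negative, with
$\bar F(x)=P[\xi_1>x]$ regularly varying of index $-\alpha<0$. For $j\geq1$, as
$u\to\infty$,
$$\bar F(u)^{-j}P[\xi/u\in\cdot\,]\to\sum_{i_1<\dots<i_j}
\nu_\alpha^j\Bigl\{y:\sum_{k=1}^jy_ke_{i_k}\in\cdot\,\Bigr\}
\quad\text{in }\M(\R_+^\infty\setminus\bfC_{\leq j-1}).$$
\end{thm}

\begin{proof}
Let the test function $f$ vanish at distance at most $2r$ from
$\bfC_{\leq j-1}$, and choose $p\geq j$ with $2^{-p}\leq r$. If fewer than $j$ of
$x_1,\dots,x_p$ exceed $r$, then setting all other components to zero moves $x$
by at most $2r$ and into $\bfC_{\leq j-1}$, so $f(x)=0$. Hence only $i_j\leq p$
and $y\in(r,\infty)^j$ contribute to the limiting integral of $f$. The same
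observation shows that the limit measure is finite away from $\bfC_{\leq j-1}$.

More than $j$ of $\xi_1,\dots,\xi_p$ exceed $ru$ with probability
$O(\bar F(u)^{j+1})$. The event that exactly those with indices
$i_1<\dots<i_j\leq p$ do so has probability asymptotic to
$r^{-j\alpha}\bar F(u)^j$. Given this event, the components of $\xi/u$ are
independent, and $\xi/u$ converges in distribution to $\sum_kY_ke_{i_k}$, with
the $Y_k$ iid with law $r^\alpha\nu_\alpha$ on $(r,\infty)$. Summing over the
finitely many index sets completes the proof.
\end{proof}

\end{document}
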